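# A one-page proof of the Christianson–Nelson theorem on polydisks in balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christianson and Nelson proved that if $2\le a\le(5+\sqrt7)/3$ and the polydisk $P(a,1)$ embeds symplectically into the ball $B(c)$, then $c\ge 2+a/2$. We deduce this in one page from Hutchings' embedding criterion, which is also their starting point. Their two main estimates are replaced by one application of the AM–GM inequality and two elementary identities. The argument also gives a lower bound that beats the volume bound up to $a=8+3\sqrt7$, and it applies to every convex toric domain.

## 1. Introduction

In $\mathbb C^2$ with its standard symplectic form, let
$$P(a,b)=\{\pi|z_1|^2\le a,\ \pi|z_2|^2\le b\},\qquad E(a,b)=\Big\{\frac{\pi|z_1|^2}{a}+\frac{\pi|z_2|^2}{b}\le1\Big\},$$
and let $B(c)=E(c,c)$. The arrow $\hookrightarrow$ denotes a symplectic embedding. Put
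$$a_0=\frac{\sqrt7-1}{\sqrt7-2}=\frac{5+\sqrt7}{3}=2.5485\ldots,$$
the larger root of $3a^2-10a+6$.

**Theorem 1** (Christianson–Nelson [CN]). *If $2\le a\le a_0$ and $P(a,1)\hookrightarrow B(c)$, then $c\ge 2+a/2$.*

### Previous results

The bound is sharp by Schlenk's folding construction [S, Prop. 4.3.9]. Hind and Lisi [HL] proved the case $a=2$. Hutchings [H] used embedded contact homology to obtain a general necessary condition for embeddings between convex toric domains. From it he deduced Theorem 1 for $a\le 12/5$, and further lower bounds for $a\le 8$ [H, Thms. 1.3 and 1.4]. He conjectured that the criterion would give the range up to $a_0$, and Christianson and Nelson proved this. Theirs is the only proof of Theorem 1 that I know of.

### What is new

We derive Theorem 1 from the following alternative, which holds for every $a\geq 1$.

**Theorem 2.** *Let $a\ge1$ and suppose that $P(a,1)\hookrightarrow B(c)$. Then at least one of the following holds.*

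* **(A)** *$c\ge r+a/r$ for some $r>0$ with $r\notin(1,2)$.*
* **(B)** *$c\ge 3t+\sqrt{2(a-t)(1-t)}$ for all $t\in[0,1]$.*

Condition (B) says that $P(a-t,1-t)$ and $B(c-3t)$ satisfy the volume constraint for every $t$. This is the source of the number $a_0$.

The proof is direct, and it removes the two computational parts of [CN].

1. **Large factors.** In [CN, §3.3], one assumes $c<2+a/2$ and bounds the two endpoints of a lattice path. These bounds are substituted into a quadratic inequality, which requires a derivative estimate and two thresholds on the degree. That argument needs $a<a_0$, so the endpoint is treated separately. Here it is replaced by the AM–GM inequality (4) and the identity (6), which cover the endpoint too.
2. **Repeated factors.** In [CN, §3.4], one solves for the endpoints in terms of $\sqrt{5d^2-6d+1}$, factors an expression in this radical, and analyses zeros and signs for both branches. Here we do not solve for the endpoints, and the identity (5) suffices.

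### What is borrowed

Like [CN], we use Hutchings' criterion as a black box, and I do not simplify its proof. The distinction between large and repeated factors is due to Christianson and Nelson, as is the use of Pick's formula on a repeated factor [CN, Prop. 3.4]. Both ideas reappear, for other embedding problems, in work of Coyne [Co] and of Miranda, Salomão and Trejos [MST]. The compact form of the Pick computation and the rescaling by the degree also appear in [Co, §3].

No result of these three papers is assumed. Sections 2 and 3 contain the whole proof of Theorem 1, and Section 4 gives two by-products.

## 2. Hutchings' criterion

A *convex generator* $\Gamma$ is a polygonal path with vertices in $\mathbb Z^2$, running from $(0,y)$ to $(x,0)$ with $x,y\ge 0$. It must be the graph of a nonincreasing concave function, possibly followed by a vertical segment. Each edge is labelled $e$ or $h$, and horizontal and vertical edges are labelled $e$.

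Let $R_\Gamma\subset[0,x]\times[0,y]$ be the closed region enclosed by $\Gamma$ and the axes. Let $L(\Gamma)$ be the number of lattice points in $R_\Gamma$, and let $h(\Gamma)$ be the number of edges labelled $h$. The *index* of $\Gamma$ is
$$I(\Gamma)=2(L(\Gamma)-1)-h(\Gamma).$$

A product of convex generators is defined when no two factors have parallel edges that are both labelled $h$. It is formed by arranging all the edges in order of slope and merging parallel ones. A merged edge is labelled $h$ if one of its parts is. We need only this consequence: if $\Gamma\Gamma$ is defined, then $h(\Gamma)=h(\Gamma\Gamma)=0$ and $R_{\Gamma\Gamma}=2R_\Gamma$.

**Hutchings' criterion** [H, Thm. 1.19]. *Suppose that $P(a,1)\hookrightarrow B(c)$. For every integer $D\ge1$ there is a list $(\Gamma_1,d_1),\dots,(\Gamma_n,d_n)$, where the $\Gamma_i$ are convex generators and the $d_i$ are positive integers with sum $D$, with the following properties. Each pair $(\Gamma,d)$ in the list satisfies*
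$$x+ay\le cd, \tag{1}$$
$$x+y\ge 3d-1,\qquad I(\Gamma)=d(d+3). \tag{2}$$
*For $i\ne j$, the product $\Gamma_i\Gamma_j$ is defined, and*
$$I(\Gamma_i\Gamma_j)=(d_i+d_j)(d_i+d_j+3). \tag{3}$$

This is part of the conclusion of [H, Thm. 1.19] for the target generator $e_{1,1}^D$, the segment from $(0,D)$ to $(D,0)$ labelled $e$. That generator is minimal for $B(c)$ by [H, Lemma 2.1(a)], as the theorem requires. Its nontrivial factors are the segments $e_{1,1}^d$, which have index $d(d+3)$ and action $cd$. Conditions (1) and (2) follow from the first bullet of the theorem. Condition (3) is its third bullet for two-element subsets.

## 3. The proof

### Proof of Theorem 2

Choose a list as in the criterion for each $D\geq 1$.

**Case 1: some list contains a pair $(\Gamma,d)$ twice.** Then $\Gamma\Gamma$ is defined, so $h(\Gamma)=0$. Let $A$ be the area of $R_\Gamma$, let $m\ge1$ be the number of primitive lattice segments making up $\Gamma$, and put $b=x+y+m$. Pick's formula gives $2(L(\Gamma)-1)=2A+b$. This also holds when $\Gamma$ lies on an axis, since then $A=0$ and $m=x+y$.

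Doubling $R_\Gamma$ multiplies $A$ by $4$ and $b$ by $2$. So (2) and (3) give
$$2A+b=d^2+3d,\qquad 8A+2b=4d^2+6d.$$
Hence $2A=d^2$ and $b=3d$. Since $x+y\ge3d-1$, we get $m=1$. Thus $R_\Gamma$ is a triangle, with
$$xy=d^2,\qquad x+y=3d-1.$$

Put $r=x/d$, so that $y/d=1/r$. Then (1) reads $c\ge r+a/r$. Moreover $r+1/r=3-1/d$, so $1<r<2$ would force $1<d<2$, which is impossible. This proves (A).

**Case 2: no list contains a pair twice.** By (1), only finitely many generators can occur with any given $d$. The lists have no repetitions and their sums $D$ are unbounded, so pairs $(\Gamma,d)$ with arbitrarily large $d$ occur.

For such a pair put $X=(x+1)/d$ and $Y=(y+1)/d$. From (2) and $I(\Gamma)\le 2L(\Gamma)\le2(x+1)(y+1)$ we get
$$X+Y\ge3,\qquad 2XY\ge1 .$$
For $t\in[0,1]$, inequality (1) and the AM–GM inequality give
$$c+\frac{1+a}{d}\ \ge\ X+aY\ =\ t(X+Y)+(1-t)X+(a-t)Y\ \ge\ 3t+\sqrt{2(a-t)(1-t)}. \tag{4}$$
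Letting $d\to\infty$ proves (B). ∎

### Proof of Theorem 1

Suppose that (A) holds. Since $a/2\in[1,2]$ and $r\notin(1,2)$,
$$r+\frac ar-\Big(2+\frac a2\Big)=\frac{(r-2)(r-a/2)}{r}\ \ge\ 0. \tag{5}$$
Hence $c\ge 2+a/2$.

Suppose that (B) holds, and take $t=(a+10)/14\in[0,1]$. Since $2\le a\le a_0$,
$$2(a-t)(1-t)-\Big(2+\frac a2-3t\Big)^2=\frac{2(13a-10)(4-a)-(4a-2)^2}{196}=-\frac{3a^2-10a+6}{14}\ \ge\ 0. \tag{6}$$
Hence $c\ge 3t+\sqrt{2(a-t)(1-t)}\ge 2+a/2$. ∎

## 4. Two by-products

This section is not needed for Theorem 1. I have not found either statement in the literature.

### Longer polydisks

Let $\beta=(3-\sqrt7)/2=0.1771\ldots$

**Corollary 3.** *If $a_0\le a\le 8+3\sqrt7=15.937\ldots$ and $P(a,1)\hookrightarrow B(c)$, then $c\ge 3+\beta(a-1)$.*

*Proof.* Suppose that (B) holds. Take $t=1-\beta(a-1)/\sqrt7$, which lies in $[0,1]$ because $\sqrt7/\beta=7+3\sqrt7$. Using $2\beta(\beta+\sqrt7)=1$ and $1-3\beta=\sqrt7\,\beta$, we obtain
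$$c\ \ge\ 3t+\frac{a-1}{\sqrt7}\ =\ 3+\beta(a-1).$$

Suppose that (A) holds. If $a\le4$, then (5) still applies, so $c\ge2+a/2$. This is at least $3+\beta(a-1)$, because the two lines meet at $a_0$ and $\beta<1/2$. If $4\le a\le16$, then
$$c\ \ge\ r+a/r\ \ge\ 2\sqrt a\ \ge\ 3+a/4\ >\ 3+\beta(a-1),$$
where the third inequality is $(\sqrt a-2)(\sqrt a-6)\le0$. ∎

The bound in [H, Thm. 1.3] equals $(10+a)/4$, $7/2$, $(13+a)/5$ and $4$ on the intervals $[2,4]$, $[4,9/2]$, $[9/2,7]$ and $[7,8]$ respectively. Comparing values at the endpoints shows that Corollary 3 is strictly stronger throughout $[a_0,8]$.

The line $3+\beta(a-1)$ is tangent to the volume bound $\sqrt{2a}$ at $a=8+3\sqrt7$. So Corollary 3 is also strictly stronger than the volume bound for $a_0\le a<8+3\sqrt7$. I do not claim that it is sharp for $a>a_0$.

### Convex toric domains

Let $\Omega=\{(u,v):0\le u\le u_0,\ 0\le v\le f(u)\}$, where $f\ge 0$ is continuous, concave and nonincreasing, and $u_0,f(0)>0$. The associated *convex toric domain* is
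$$X_\Omega=\{z\in\mathbb C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}.$$
If $X_\Omega\hookrightarrow B(c)$, then [H, Thm. 1.19] gives the criterion of Section 2 with (1) replaced by
$$\mathcal A_\Omega(\Gamma):=\sum_{(k,-l)}\ \max_{(u,v)\in\Omega}(lu+kv)\ \le\ cd, \tag{1$'$}$$
where $(k,-l)$ runs over the edge vectors of $\Gamma$.

**Theorem 4.** *If $X_\Omega\hookrightarrow B(c)$, then at least one of the following holds.*

* **(A′)** *$X_\Omega\subset E(cp/q,\,cq/p)$ for some positive integers $p,q$ with $p^2+q^2+1=3pq$.*
* **(B′)** *$c\ge3t+\sqrt{2\operatorname{area}(\Omega\cap[t,\infty)^2)}$ whenever $(t,t)\in\Omega$.*

*Proof.* We use the same two cases as for Theorem 2.

In Case 1 we showed, without using (1), that $\Gamma$ is a primitive segment with $xy=d^2$ and $x+y=3d-1$. As $x$ and $y$ are coprime, we can write $x=p^2$, $y=q^2$ and $d=pq$, and then $p^2+q^2+1=3pq$. Inequality (1′) says that $q^2u+p^2v\le cpq$ on $\Omega$. This is (A′).

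In Case 2, pick $\varepsilon>0$ with $(\varepsilon,\varepsilon)\in\Omega$. Then (1′) gives $\varepsilon(x+y)\le cd$, so arbitrarily large $d$ occur as before. Since $b\le2(x+y)=O(d)$, Pick's formula and (2) give $2A\ge d^2-O(d)$.

Given $(t,t)\in\Omega$, let $K$ be the translate of $\Omega\cap[t,\infty)^2$ by $(-t,-t)$. Since $K+(t,t)\subset\Omega$,
$$\mathcal A_\Omega(\Gamma)\ge t(x+y)+\mathcal A_K(\Gamma).$$
Twice the mixed area $V(K,R_\Gamma)$ is the sum of the values of the support function of $K$ on the outer normals of $R_\Gamma$, each normal having the length of its edge. The two edges on the axes contribute zero, because $0\in K\subset[0,\infty)^2$. Hence $\mathcal A_K(\Gamma)=2V(K,R_\Gamma)$. Minkowski's inequality states that $V(K,R_\Gamma)^2\ge\operatorname{area}(K)\,A$. (See [Sc, Chs. 5 and 7] for both facts.) Therefore
$$cd\ \ge\ t(3d-1)+2\sqrt{\operatorname{area}(K)\,A}.$$
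Dividing by $d$ and letting $d\to\infty$ proves (B′). ∎

The ellipsoids in (A′) are the Fibonacci ellipsoids, whose interiors fill $B(c)$ by work of McDuff and Schlenk [MS]. For $(p,q)=(2,1)$, the inclusion $P(a,1)\subset E(2c,c/2)$ is equivalent to $c\ge2+a/2$, the bound in Theorem 1.
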